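# The Poole–Frenkel laws in thin films: an exact universal current–voltage curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** The percolation model of non-ohmic conduction is solved in the strong-disorder limit for thin films in any dimension $d\ge2$, including $d=3$. A film of large area has a current–voltage curve with no material parameters, which ends in the Frenkel law with an exact coefficient and prefactor. At smaller areas the current has a stable distribution, whose index also fixes the Frenkel coefficient. In the thinnest films the Poole law takes over at a definite voltage. All results are derived from Kirchhoff's equations for the full network.

## I. Introduction

Non-ohmic currents in disordered insulators are usually fitted to one of two forms [1,2],

$$J\propto e^{C_P\mathcal E/kT}\quad\text{(Poole)},\qquad J\propto e^{C_F\sqrt{\mathcal E}/kT}\quad\text{(Frenkel)},\tag{1}$$

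where $\mathcal E=U/L$ is the field in a sample of thickness $L$.

Patmiou, Niraula and Karpov [3] traced both forms to percolation through random barriers, supporting Shklovskii [4] against Levin [5]. Let $a$ be the barrier width and $V_m$ the percolation level. They estimated $C_F=\sqrt{2qaV_m/3}$ for samples thicker than the correlation radius $L_c$. For thinner samples they obtained $C_P=qa/2$ and log-normal currents. Simulations of square grids [6] supported this division.

An older line of work treats a film as a collection of rare, highly conducting chains [7,8]. Raikh and Ruzin [8] found the area-dependent, stable-type statistics of the resulting ohmic conductance. For hopping chains, Levin, Ruzin and Shklovskii [9] found that the logarithm of the current grows as $\sqrt{qU/kT}$ (see the review [10]). I cite these findings from memory. They rest on optimum-fluctuation arguments in which isolated chains are assumed from the start.

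Here the chain structure is proved and the current–voltage curve is computed in full. With $v=qU/2kT$ and ohmic conductance $G$, a film of large area obeys $J=G\,\Phi(v)$, where

$$\int_0^\infty e^{-\lambda v}\Phi(v)\,dv=\frac1{2\lambda}\exp\!\Big[\frac1\lambda-\psi\Big(1+\frac\lambda2\Big)\Big]\tag{2}$$

and $\psi$ is the digamma function. At smaller areas the current has a stable law of index $\theta<1$, and $C_F=\sqrt{2qLkT/\theta}$. Large areas correspond to $\theta=1$. In the thinnest films the mean current changes from the Frenkel law to the Poole law at $v=(L/a)^2$.

## II. Percolation analysis

The film is the lattice $(\mathbb Z/W\mathbb Z)^{d-1}\times\{0,\dots,N\}$, with thickness $L=Na$ and area $A=W^{d-1}$. Layers $0$ and $N$ are the electrodes and contain no bonds. Every other nearest-neighbor bond $b$ carries the current

$$J_b=e^{-\xi_b}\sinh u_b,\qquad u_b=qU_b/2kT,$$

as in Refs. [3,6]. The reduced barriers $\xi_b$ are independent and uniform on $(0,\beta)$. Kirchhoff's equations select the minimizer in

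$$F(v)=\min\sum_b e^{-\xi_b}(\cosh u_b-1),\tag{3}$$

taken over potentials equal to $0$ and $v$ on the electrodes. The function $F$ is convex, and $J=F'(v)$.

Call a bond *$t$-open* if $\xi_b\le t$. This is bond percolation with $p=t/\beta$, and the percolation level of Ref. [3] is $\xi_m=p_c\beta$. A *crossing* is a self-avoiding path between the electrodes. Distances are taken in the maximum norm.

Let $m(p)$ be the inverse correlation length on $\mathbb Z^d$, with $m=0$ for $p\ge p_c$. I use the following known facts (Ref. [11], Chaps. 2 and 6; analyticity is from Ref. [12]).

- (a) The function $m$ is continuous and diverges as $p\to0$. On $(0,p_c)$ it is positive and analytic, with $m'<0$.
- (b) Sites $x,y$ are connected with probability at most $e^{-m|x-y|}$; in particular $p\le e^{-m}$. The origin is connected to distance $n$ with probability at least $cn^{1-d}e^{-mn}$.
- (c) For $p<p_c$ the cluster size has an exponential tail.
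- (d) The probability that several connections occur on disjoint bonds is at most the product of their probabilities.

If a bond lies on an open crossing, its ends are joined disjointly to the two electrodes. For $W>2N+1$, facts (b) and (d) therefore give

$$P(b\text{ lies on an open crossing})\le2(2N+1)^{2d}e^{-m(p)N}.\tag{4}$$

Except in Sec. V C, the limit considered is

$$\beta\to\infty,\qquad N/\beta\to\ell\in(0,\infty),\qquad N^{-1}\ln A\to\alpha\in(0,\infty).$$

Define $p_A$ by $m(p_A)=\alpha$. It is the lowest level at which a sample of this area has a crossing. Put

$$H(p)=p+\ell m(p),\qquad H_*=\min_{p\ge p_A}H(p).$$

I assume $H_*<p_c$, which says that rare crossings outperform the bulk. For any $\alpha$ this holds when $\ell$ is small. For large $\alpha$ it holds whenever

$$\ell<\ell_c=\sup_{p<p_c}\frac{p_c-p}{m(p)}.$$

Apart from borderline parameter values, there are two cases.

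- **Large area:** $H(p_A)>H_*$. Set $\theta=1$.
- **Small area:** $p_A$ is the only minimizer, and $\theta=-\ell m'(p_A)<1$.

Positive constants $c,C$ may change from line to line. In Secs. III and IV, $v$ stays in a fixed bounded interval.

## III. Revisiting the percolation analysis

### A. Filaments

Fix $p_0\in(H_*,p_c)$. All minimizers of $H$ on $[p_A,p_c]$ lie below $p_0$. By (c), choose $M$ so that the $\beta p_0$-open cluster of a site has more than $MN$ bonds with probability below $\exp[-2\beta-2m(p_A/2)N]$.

A *filament* $\mathcal C$ is such a cluster that has at most $MN$ bonds and touches both electrodes. Let $F_{\mathcal C}$ be the quantity (3) for the filament alone. Then

$$0\le F-\sum_{\mathcal C}F_{\mathcal C}\le\Delta,\qquad\langle\Delta\rangle\le CNAe^{-\beta p_0}.\tag{5}$$

The lower bound follows by dropping terms. For the upper bound, use the minimizing potential on each filament, a constant on every other cluster of at most $MN$ bonds, and values in $[0,v]$ elsewhere.

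Attach each filament to one of its sites on the lower electrode by a fixed rule. Variables attached to sites more than $2MN+2$ apart are independent. Any sum over filaments with terms in $[0,B]$ thus obeys

$$\text{variance}\le\beta^CB\times\text{mean}.\tag{6}$$

The *threshold* $\tau$ of a filament is the least $t$ at which it has a $t$-open crossing. Let $A\rho(p)$ be the mean number of filaments with $\tau\le\beta p$. Uniformly on $[p_A/2,p_0]$,

$$\ln\rho(p)=-Nm(p)+O(\ln\beta).\tag{7}$$

The upper bound is Eq. (4). For the lower bound, (b) and symmetry join the origin to the top face of the box of radius $N$ with probability at least $\beta^{-C}e^{-mN}$. After its last visit to layer $0$, that path is a crossing. Now divide by the number of possible starting sites, discard oversized clusters, and divide by $MN$, the most starting sites that one filament can have.

Equation (7) can be differentiated. Given the $\beta p_0$-open bonds, each is $\beta p$-open independently with probability $p/p_0$. Hence $\rho$ is a positive combination of terms $p^i(p_0-p)^j$ with $i+j\le MN$. It follows that $(\ln\rho)''\ge-CN$ on compact subsets of $(p_A/2,p_0)$.

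The functions $N^{-1}\ln\rho+Cp^2$ are therefore convex and have a differentiable limit. Their derivatives converge, so that, locally uniformly,

$$\frac1\beta\frac{d\ln\rho}{dp}\to\theta(p)\equiv-\ell m'(p)>0.\tag{8}$$

At every minimizer of $H$, this $\theta(p)$ equals the $\theta$ of Sec. II.

### B. A filament is a series circuit

Let $t=\beta p$, with $p$ tending to a point of $(p_A/2,p_0)$. In this subsection $\theta$ denotes $\theta(p)$ at that point.

Let $P_t$ describe a typical filament with $\tau\le t$. The average $\langle\cdot\rangle_t$ is the expected sum over such filaments, divided by $A\rho(p)$. The *skeleton* of a filament is its set of bonds, together with a record of which are $t$-open. Given the skeleton, the barriers are independent and uniform on $(0,t)$ or on $(t,\beta p_0)$.

Put $K=3\ln\beta$ and $r=C_1\ln\beta$. Call a bond *low* if $\xi_b<t-K$, and *marginal* if $|\xi_b-t|\le K$. Call a filament *regular* if it has three properties:

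1. None of its $(t+K)$-open crossings is bond-disjoint from one of its $(t+K)$-open paths of diameter greater than $r$.
2. No two of its marginal bonds are within distance $2r$.
3. Its threshold satisfies $\tau\ge t-\ln\beta$.

By (b) and (d), filaments violating property 1 have density at most $(2MN+1)^{3d}e^{-m(p+K/\beta)(N+r)}$. By Eq. (7), this is below $\rho(p)/\beta$ for large $C_1$. Given the skeleton, property 2 fails with probability at most $CNr^d(K/\beta)^2$. By Eq. (8), property 3 fails with probability at most $\beta^{-c}$. Thus

$$P_t(\text{irregular})\le\beta^{-c}.\tag{9}$$

A bond is *pivotal* at a given level if every open crossing of the filament uses it. The use of such bonds to obtain conductance prefactors goes back to Ref. [13].

Take a regular filament and treat each electrode as one vertex. The bonds pivotal at level $t+K$ occur in a fixed order. By Menger's theorem, each gap between consecutive ones, or between one and an electrode, is spanned by two bond-disjoint $(t+K)$-open paths.

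Either path of a gap can be completed to a crossing that avoids the other. By property 1, both have diameter at most $r$. They share an endpoint, so by property 2 at least one of them consists of low bonds.

There is therefore a crossing $\mathcal P$ made of low bonds and of bonds pivotal at level $t+K$. The latter are $t$-open, because a $t$-open crossing exists. So $\mathcal P$ is $t$-open and contains every bond pivotal at level $t$.

Let $S$ be the set of marginal bonds of $\mathcal P$. It consists exactly of the marginal bonds that are pivotal at level $t$. By property 3 it is nonempty, and $\tau=\max_S\xi_b$.

Let $F_S$ and $i\le e^{-\tau}\sinh v$ be the function (3) and the current for $S$ connected in series. Then

$$F_S-\tfrac12MN\,i^2e^{t-K}\le F_{\mathcal C}\le F_S+MNe^{-t-K}\cosh v.\tag{10}$$

For the upper bound, extend the series potential as a constant on each $(t+K)$-open component left when $S$ is removed. For the lower bound, sum along $\mathcal P$ the inequality

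$$e^{-\xi}(\cosh u-1)\ge iu-e^{-\xi}\chi(ie^\xi),$$

where $\chi(z)\le z^2/2$ is the Legendre transform of $\cosh u-1$. The term $iv$ and the $\chi$ terms of $S$ add up to $F_S$. Thus $e^\tau|F_{\mathcal C}-F_S|=O(1/\beta)$ on regular filaments.

Irregular filaments contribute nothing in the limit. To see this, assign potential $0$ to the sites reached from the lower electrode through barriers below $\tau$, and $v$ to the rest. This gives

$$e^\tau F_{\mathcal C}\le(n_*+MNe^{-K})\cosh v,\tag{11}$$

where $n_*\le MN$ is the largest number of the filament's barriers in an interval of length $K$. Given the skeleton, the count in an interval of length $2K$ is a sum of independent indicators with mean $O(K)$. Chernoff's bound over $O(\beta)$ such intervals gives $\langle n_*^2\rangle_t=O(K^2)$. By Eq. (9) and the Cauchy–Schwarz inequality, irregular filaments add $o(1)$ to $\langle e^\tau F_{\mathcal C}\rangle_t$.

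It remains to find the barriers in $S$. Let $n\le MN$ be the number of bonds pivotal at level $t$. Given the skeleton, their barriers are independent and uniform on $(0,t)$. For fixed $x>0$, a regular filament has $\tau\le t-x$ exactly when all of them are at most $t-x$. Therefore

$$\langle(1-x/t)^n\rangle_t=\frac{\rho(p-x/\beta)}{\rho(p)}+o(1)\to e^{-\theta x}.$$

This identifies the Laplace transform of $n/t$, and so

$$n/t\to\theta\quad\text{in probability}.\tag{12}$$

The depths $t-\xi_b$ of the pivotal bonds thus converge to a Poisson process of intensity $\theta$. Those deeper than $x$ contribute at most $Ce^{-x}$ to $\langle\sum e^{\xi_b-t}\rangle_t$, so the series circuit converges as well.

Let $y_1,y_2,\dots$ be Poisson points of intensity $\theta$ on $(0,\infty)$. Define $Y(v)\le\sinh v$ by

$$\operatorname{arsinh}Y+\sum_j\operatorname{arsinh}(Ye^{-y_j})=v.$$

We have shown that, under $P_t$,

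$$\big(t-\tau,\;e^\tau F_{\mathcal C}(\cdot)\big)\to\Big(z,\;\int_0^{\,\cdot}Y\Big)\tag{13}$$

in distribution, where $z$ is exponential with rate $\theta$ and independent of $Y$. The mean of the second component also converges. It is bounded uniformly for $p$ in compact subsets of $(p_A/2,p_0)$.

### C. The universal function

Put $\Psi_\theta(v)=\langle Y(v)^\theta\rangle$. The points $z,z+y_1,z+y_2,\dots$ form a Poisson process $\{z_j\}$ of intensity $\theta$. Let $V_x=\sum_j\operatorname{arsinh}(xe^{-z_j})$. Since $V_x\le v$ exactly when $x\le e^zY(v)$,

$$x^\theta P(V_x\le v)=\langle\min(x,Y(v))^\theta\rangle\uparrow\Psi_\theta(v)\qquad(x\to\infty).$$

Campbell's formula, with the substitution $\sinh g=xe^{-z}$, gives

$$x^\theta\langle e^{-\lambda V_x}\rangle=\exp\Big\{\theta\Big[\ln x-\int_0^{\operatorname{arsinh}x}(1-e^{-\lambda g})\coth g\,dg\Big]\Big\}.$$

Write $\coth g=1+2/(e^{2g}-1)$ and use

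$$\int_0^\infty\frac{2(1-e^{-\lambda g})}{e^{2g}-1}\,dg=\psi(1+\lambda/2)+\gamma,\tag{14}$$

where $\gamma$ is Euler's constant. Letting $x\to\infty$ yields

$$\lambda\int_0^\infty e^{-\lambda v}\Psi_\theta(v)\,dv=2^{-\theta}\exp\big\{\theta\big[\lambda^{-1}-\psi(1+\lambda/2)-\gamma\big]\big\}.\tag{15}$$

Expansion at large $\lambda$ gives $\Psi_1=e^{-\gamma}(v+v^3/18+\dots)$.

By Eq. (14), the factor $e^{-\theta[\psi(1+\lambda/2)+\gamma]}$ is the Laplace transform of a nonnegative random variable $\eta$. The factor $e^{\theta/\lambda}$ corresponds in the same way as in Eq. (15) to the Bessel function $I_0(2\sqrt{\theta v})$. Hence, by dominated convergence as $v\to\infty$,

$$\Psi_\theta(v)=2^{-\theta}\big\langle I_0\big(2\sqrt{\theta(v-\eta)}\big)\,1_{\eta\le v}\big\rangle\sim2^{-\theta}I_0(2\sqrt{\theta v}).\tag{16}$$

### D. Films of large area

Choose $p_1\in(p_A/2,p_A)$ so close to $p_A$ that $H>H_*$ on $[p_1,p_A]$ and $p_1+\ell\alpha>H_*$. By Eq. (7), filaments with $\tau\le\beta p_1$ are absent with probability tending to one.

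For the others, write $e^{-\tau}=\int_\tau^\infty e^{-t}dt$ to get

$$\Big\langle\sum_{\tau>\beta p_1}F_{\mathcal C}\Big\rangle=A\int_{\beta p_1}^\infty e^{-t}\rho(t/\beta)\,\big\langle e^\tau F_{\mathcal C}1_{\tau>\beta p_1}\big\rangle_t\,dt.\tag{17}$$

Here $\rho$ and $P_t$ are constant beyond $t=\beta p_0$. Define

$$Z=A\int_{\beta p_1}^{\beta p_0}e^{-t}\rho(t/\beta)\,dt=Ae^{-\beta H_*+o(\beta)}.$$

By Eqs. (7) and (11), values of $t/\beta$ away from the minimizers of $H$ contribute an exponentially small fraction of $Z$. Near the minimizers, the restriction on $\tau$ is exponentially unimportant and $\theta(p)\to1$. So Eq. (13) shows that the mean (17) equals $Z[\int_0^v\Psi_1+o(1)]$.

Each term of the sum is at most $\beta^Ce^{-\beta p_1}$. By Eq. (6), the relative variance is at most $\exp[-\beta(p_1+\ell\alpha-H_*)+o(\beta)]$, which vanishes. The remainder in Eq. (5) is negligible because $p_0>H_*$.

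Thus $F/Z\to\int_0^v\Psi_1$ in probability, and convexity gives $J/Z\to\Psi_1$. Comparison of Eq. (3) with the linear network gives

$$\tfrac12Gv^2\le F(v)\le\tfrac12Gv^2\cosh v,\qquad G=J'(0).$$

Taking $v$ small shows that $G/Z\to e^{-\gamma}$.

**Result 1.** *For films of large area, $J(v)/G$ converges in probability, locally uniformly in $v$, to the function $\Phi=e^\gamma\Psi_1$ of Eq. (2). This function does not depend on $d$, $\ell$ or $\alpha$. Its limiting forms are*

$$\Phi(v)=v+\frac{v^3}{18}+\dots\quad(v\to0),\qquad\Phi(v)\sim\frac{e^\gamma}{4\sqrt\pi}\,\frac{e^{2\sqrt v}}{v^{1/4}}\quad(v\to\infty).$$

## IV. Small samples

Now let the area be small in the sense of Sec. II. Define $t_0$ by $A\rho(t_0/\beta)=1$, so that $t_0/\beta\to p_A$. By Eq. (8), the mean number of filaments with $\tau\le t_0+x$ tends to $e^{\theta x}$.

The Chen–Stein theorem [14] applies to indicators $I$ that are independent of all those outside a neighborhood. Their counts, divided into finitely many types, become independent Poisson variables if the sums of $\langle I\rangle\langle I'\rangle$ and $\langle II'\rangle$ over neighboring pairs vanish. Distinct filaments have disjoint crossings. By (b) and (d), both sums are therefore at most $A\beta^Ce^{-2mN}\to0$, with $m\to\alpha$.

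Together with Eq. (13), this shows that the numbers $e^{\theta(\tau-t_0)}$ converge to Poisson points $g_j$ of unit intensity. They carry independent copies $Y_j$ of $Y$.

Filaments with $\tau>t_0+x$ are controlled by the analogue of Eq. (17). Choose $\theta'\in(\theta,1)$ and $\delta>0$ so that Eq. (8) gives

$$A\rho(t/\beta)\le e^{\theta'(t-t_0)}\qquad\text{for }t_0\le t\le\beta(p_A+\delta).$$

This range adds at most $Ce^{-(1-\theta')x}$ to the mean of $e^{t_0}F$. Higher levels add an exponentially small amount, because $H>H_*$ there. So does the remainder in Eq. (5).

Letting $x\to\infty$ gives the limit of $e^{t_0}F$. That limit is continuously differentiable, so convexity allows us to differentiate it.

**Result 2.** *For films of small area, the whole random curve converges in distribution:*

$$e^{t_0}J(v)\to\sum_jg_j^{-1/\theta}\,Y_j(v).$$

*At each voltage the limit has the law of $\Psi_\theta(v)^{1/\theta}X$, where $X$ is the one-sided stable variable with $\langle e^{-\lambda X}\rangle=\exp[-\Gamma(1-\theta)\lambda^\theta]$.*

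The last statement follows from Campbell's formula. By Eq. (16), $\ln\Psi_\theta^{1/\theta}\sim2\sqrt{v/\theta}$. The limiting distribution is not log-normal, and voltage shifts the distribution of $\ln J$ without changing its shape.

## V. Strong fields

### A. Two bounds

Define the *cost* of a crossing at level $t$ as $\sum_b(\xi_b-t)_+$. Minimal-cost paths of this kind govern networks with sharp thresholds [15]. The two bounds below apply to the smooth bond law of Sec. II.

Suppose there are $\nu_0$ disjoint crossings, each with at most $h$ bonds and cost at most $v$. Then

$$J(v+2)\ge\frac{\nu_0\,e^{-t}}{2h(v+2)}.\tag{18}$$

Indeed, a bond with $|J_b|\le e^{-t}/2h$ has

$$|u_b|\le\ln(1+e^{\xi_b-t}/h)\le(\xi_b-t)_++1/h.$$

Such bonds take up a voltage of at most $v+1$ on each crossing. The other bonds of the crossing take up at least $1$, and so dissipate at least $e^{-t}/2h$. The total dissipation is $(v+2)J$, which proves Eq. (18).

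Next let $D(t)$ be the number of bonds lying on some crossing of cost at most $v$. This number increases with $t$, and

$$J(v)\le\tfrac12\int_{-\infty}^\infty e^{-t}D(t)\,dt.\tag{19}$$

To prove this, decompose the current into flows along crossings on which the potential is monotone. On each crossing mark the bond $b$ of least total current, and write $|J_b|=e^{-t_b}/2$. Every bond of that crossing has $|u|\ge(\xi-t_b)_+$, so $b$ is counted in $D(t)$ for all $t\ge t_b$. The currents of the marked bonds add up to at least $J$, which gives Eq. (19).

To estimate $D$, fix $x>0$ and keep each bond independently with probability $e^{-(\xi_b-t)_+/x}$. The kept bonds form ordinary percolation, with parameter at most

$$p_x(t)=\begin{cases}(t+x)/\beta,&t\ge0,\\ xe^{t/x}/\beta,&t<0.\end{cases}$$

A crossing of cost at most $v$ is kept with probability at least $e^{-v/x}$. Hence Eq. (4) gives

$$\langle D(t)\rangle\le A\beta^C\exp\big[v/x-Nm(p_x(t))\big].\tag{20}$$

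### B. The Frenkel law

Let $\ln^2\beta\ll v\ll\beta^2/\ln^{2d}\beta$, and put $s=\sqrt{v/\theta}$. Powers of $\beta$ are then $e^{o(s)}$. Fix a small $\epsilon>0$.

*Upper bound.* Take $x=s$ in Eq. (20). For large area, $D(\beta p_1)=0$ with probability tending to one. By Eq. (7), the remaining part of the integral (19) has mean at most $\beta^Ce^{2s}Z$.

For small area, put $t_-=t_0-(2+\epsilon)s$. Equations (7), (8) and (20) give $\langle D(t_-)\rangle\le e^{-(\theta\epsilon+o(1))s}\to0$. Above $t_-$, the bound (20) grows at a rate below $\theta'<1$ up to $\beta(p_A+\delta)$, apart from a factor $\beta^C$. Higher levels are negligible as in Sec. IV. By Markov's inequality, $J\le\beta^Ce^{-t_-}$ with probability tending to one.

*Lower bound.* Let $t/\beta$ tend to a minimizer of $H$, and put $t'=t+Rs$ with $R$ a large constant. Under $P_{t'}$, with probability tending to one, the skeleton has $n=(\theta+o(1))t'$ pivotal bonds. Each of its gaps is spanned by two bond-disjoint $t'$-open paths of at most $Cr^d$ bonds.

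Fix such a skeleton. Each $t'$-open bond exceeds $t$ independently with probability $\kappa=Rs/t'$. The probability that both paths of a given gap contain such a bond is $o(1)$. Summed over the gaps, these probabilities are at most $Cr^dN\kappa^2=o(s)$. So all gaps can be passed at zero cost with probability $e^{-o(s)}$.

Independently, require that exactly $j=\lfloor\theta s\rfloor$ pivotal barriers exceed $t$, with total excess at most $js\le v$. The probability of this is

$$\binom nj\Big(\frac s{t'}\Big)^j(1-\kappa)^{n-j}\,\operatorname{Vol}\Big\{\mathbf x\in[0,R]^j:\ \sum x_i\le j\Big\}.$$

The first two factors give $e^{j-o(s)}$, and the third gives $e^{-(\theta R+o(1))s}$. For large $R$ the volume is at least $e^{(1-\epsilon)j}$. This follows from the law of large numbers for the density proportional to $e^{-x}$ on $[0,R]$, whose mean increases to $1$ with $R$.

Equation (8) gives $\rho(t'/\beta)=\rho(t/\beta)e^{(\theta R+o(1))s}$. The mean number of filaments with a crossing of cost at most $v$ is therefore at least

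$$A\rho(t/\beta)\,e^{\theta(2-2\epsilon)s}.\tag{21}$$

For large area, choose $t$ to maximize $e^{-t}\rho(t/\beta)$ on $[\beta p_1,\beta p_0]$. For small area, choose $t=t_0-(2-3\epsilon)s$. In both cases the number (21) exceeds every power of $\beta$, so Eq. (6) shows that the actual count is at least half of it with probability tending to one.

Equation (18) now gives $J\ge\beta^{-C}Ze^{(2-2\epsilon)s}$ for large area and $J\ge\beta^{-C}e^{-t_0+(2-3\epsilon)s}$ for small area. By Secs. III and IV, $J(1)$ is of order $Z$ and $e^{-t_0}$, respectively.

**Result 3.** *For both large and small areas, and $\ln^2\beta\ll v\ll\beta^2/\ln^{2d}\beta$,*

$$\frac1{\sqrt v}\ln\frac{J(v)}{J(1)}\to\frac2{\sqrt\theta}\quad\text{in probability}.$$

*This is the Frenkel law with $C_F=\sqrt{2qLkT/\theta}$.*

Up to logarithms, this covers the whole non-ohmic range $1\ll f\ll\xi_m$ of Ref. [3], where $f$ is the field-induced part of $\ln J$.

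### C. The Poole law

Finally take thinner films, with $2\le N\le\sqrt\beta/2$ and $W>2N+1$, and let $3\le v\le N\beta$. Define

$$f(v)=\min_{0<x\le N}\Big(x+\frac vx\Big)=\begin{cases}2\sqrt v,&v\le N^2,\\ N+v/N,&v\ge N^2.\end{cases}$$

Weighting lattice paths by $e^{w\times\text{displacement}}$, with $e^w=1/p-2d$, shows that $m(p)\ge\ln(1/p-2d)$ for small $p$. Hence $e^{-m(p)}\le pe^{Cp}$ for all $p$.

Insert this into Eqs. (19) and (20), with $x=\min(\sqrt v,N-1/\beta)$. Apart from the factor $A\beta^Ce^{v/x}$, the range $t>0$ contributes at most $Ce^xN!\,\beta^{-N}$. The range $t<0$ contributes at most $C(x/\beta)^Nx/(N-x)$. Since $x^N\le N!\,e^x$, we get

$$\langle J\rangle\le A\beta^CN!\,\beta^{-N}e^{f(v)}.$$

For the reverse bound, apply Eq. (18) to the $A$ straight columns.

- If $v\le N^2$, take $j=\lfloor\sqrt v\rfloor$ and $t=N-j$. A column has cost at most $v$ with probability at least $\binom Njt^{N-j}v^j/(j!\,\beta^N)$.
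- If $v>N^2$, take $t=N-v/N$. The condition becomes $\sum\xi_b\le N^2$, which has probability $N^{2N}/(N!\,\beta^N)$.

By Stirling's formula, $e^{-t}$ times either probability is at least $\beta^{-C}N!\,\beta^{-N}e^{f(v)}$. The shift of $v$ by $2$ changes $f$ by $O(1)$.

**Result 4.** *Uniformly in this range,*

$$\ln\frac{\langle J\rangle}A=\ln\frac{N!}{\beta^N}+f(v)+O(\ln\beta).$$

*For $N\gg\ln\beta$, the mean current follows the Frenkel law with $C_F=\sqrt{2qLkT}$ up to $qU=2kT(L/a)^2$. Beyond that voltage it follows the Poole law with $C_P=qa/2$.*

## VI. Discussion

Result 4 confirms the Poole coefficient of Ref. [3] but changes its domain. The Poole law for the mean current requires $L/a<q\mathcal Ea/2kT$. This bound increases with the field, whereas $L_c$ decreases. Films with $\ln\beta\ll N\ll\sqrt\beta$ and $v<N^2$ are much thinner than the $L_c$ of Ref. [3], yet they obey the Frenkel law.

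The reason is that Ref. [3] assigns the voltage $\xi_b+\ln2J$ to every resistor of a chain, even where that number is negative. Only its positive part is actually dropped. The dominant chains have about $\sqrt v$ active barriers, and the Poole law begins when this number reaches $N$.

Results 2 and 3 give a relation with no adjustable parameters. The moments $\langle X^{-w}\rangle=\Gamma(1-\theta)^{-w/\theta}\,\Gamma(1+w/\theta)/\Gamma(1+w)$ show that the limiting distribution of $\ln J$ has variance $\sigma^2=(\pi^2/6)(\theta^{-2}-1)$. Therefore

$$C_F=\sqrt{2qLkT}\,\Big(1+\frac{6\sigma^2}{\pi^2}\Big)^{1/4}.\tag{22}$$

The device-to-device scatter at low bias thus determines the Frenkel slope at high bias. Equation (22) also holds for large areas, where $\sigma=0$. For multi-valued memory, the power-law upper tail of $X$ implies that read margins set from a log-normal fit would underestimate the frequency of very leaky cells.

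The results have definite limits. They are asymptotic in $\beta$, neglect Joule heating, and have not been compared with simulations or data. They do not cover the square samples of Ref. [6], which have $\alpha=0$.

They also require $H_*<p_c$. The thickness limit $\ell_c$ is infinite if the correlation length exponent $\nu$ exceeds $1$. It is finite if $\nu<1$, as numerical estimates indicate in three dimensions. No claim is made here about the non-ohmic exponent of bulk samples.

## VII. Conclusions

The transverse current of a strongly disordered film flows through filaments that reduce to series circuits with Poisson-distributed barriers. For large areas this gives the universal curve (2) in every dimension $d\ge2$. For smaller areas a single index $\theta$ fixes the current distribution and the Frenkel coefficient, which are linked by Eq. (22). In the thinnest films the mean current passes from the Frenkel law to the Poole law at $qU=2kT(L/a)^2$.
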